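\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\EE}{\mathsf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\LT}{\mathbb{LT}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Pure phases and critical temperature of the Ising model\\
on the critical Lorentzian triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quenched zero-field Ising ferromagnet on the uniform infinite
Lorentzian triangulation. Its critical inverse temperature is shown to satisfy
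$\frac18\ln3<\beta_c<\frac14\ln3$, so the random triangulation orders at a
strictly higher temperature than the triangular lattice. For all $\beta$ in a
half-line containing $\frac14\ln3$ in its interior, we prove that there are
exactly two extremal Gibbs measures. The proofs use a spectral estimate for the
Kac--Ward matrix, a count of self-avoiding paths, and separating cycles of
sublinear length.
\end{abstract}

\section{Introduction}

Lorentzian, or causal, triangulations are discrete two-dimensional space-times
built from a stack of triangulated strips, one for each unit of time. The
simplest matter field that they can carry is a system of Ising spins. No exact
solution of this system is known. Series expansions and simulations by
Ambj{\o}rn, Anagnostopoulos and Loll \cite{AAL} place its transition near
$\beta=0.25$, a little below the critical point $\frac14\ln3\approx0.275$ of the
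regular triangular lattice. These computations concern the annealed model, in
which the spins act back on the geometry. Rigorous results on that model can be
found in \cite{HSYZ,NT}.

Our subject is the quenched model, where the spins live on a fixed sample of the
uniform infinite triangulation of \cite{MYZ}. Krikun and Yambartsev \cite{KY}
proved that it has one Gibbs measure for small $\beta$ and at least two for
large $\beta$, and that the threshold $\beta_c$ is almost surely constant. Their
Peierls argument gives $\beta_c\le\frac12\ln2\approx0.347$. Their lower bound is
a small unspecified constant. A non-trivial transition for bond percolation was
later obtained in \cite{CYZ}.

Two further lines of work bear on the problem. Lis \cite{Lis14,Lis19} computed
the norm of the Kac--Ward transition matrix of a planar graph (see also
\cite{JB} for periodic graphs). When the degrees are at most three, his results
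give exponential decay of correlations for $\tanh\beta<1/\sqrt3$. By duality,
the non-strict bound $\beta_c\le\frac14\ln3$ is essentially contained in that
work. It cannot be improved by an argument valid for all triangulations, since
the triangular lattice attains it. As for the number of phases, Aizenman
\cite{Aiz} and Higuchi \cite{Hig} proved that every Gibbs measure on $\Z^2$ is a
mixture of the plus and minus states. Their proofs use the symmetries of the
lattice, and we know of no such result for the random Lorentzian triangulation
at any temperature in the coexistence region.

In this paper we pass the value $\frac14\ln3$ and determine all Gibbs measures
in the resulting range of temperatures. The precise statement is
Theorem~\ref{main} in Section~2. In Section~3 we show that the vertices of
degree four open a gap in the Kac--Ward matrix of the dual graph, exactly at the
point where the norm bound stops giving decay. A multiscale argument carries the
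decay to slightly higher temperatures. In Section~4 we cut the triangulation
along a self-avoiding path and obtain uniqueness for $\beta\le0.138$, which
locates $\beta_c$ within a factor of two. In Section~5 we classify the Gibbs
measures. The geometric input there is the discovery of Curien, Hutchcroft and
Nachmias \cite{CHN} that horizontal distances in causal maps are sublinear.

\section{Definitions and Main Results}

\subsection{The uniform infinite Lorentzian triangulation}

In the cylinder $S^1\times[0,\infty)$ we call $S^1\times\{j\}$ the $j$-th
\emph{level} and $S^1\times[j,j+1]$ the $j$-th \emph{strip}.

\begin{definition}
A Lorentzian triangulation is a locally finite triangulation of the cylinder in
which every triangle lies in a strip, with one side on a level bounding this
strip and the opposite vertex on the other level. It is considered up to
homeomorphisms preserving the orientation and the levels.
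\end{definition}

Edges contained in a level are \emph{horizontal}, and the others are
\emph{vertical}. Multiple edges are counted with multiplicity. Let $k_j$ be the
number of edges, or of vertices, on level $j$. As in \cite{KY} we take $k_0=1$,
and we write $o$ for the vertex on level $0$. Let $T_N$ be the part of a
triangulation $T$ formed by the strips $0,\dots,N-1$. Let $\LT_N$ be the set of
all possible $T_N$, and $F(T_N)$ the number of triangles.

A triangle is of type $U$ if its horizontal side is at the bottom, and of type
$D$ otherwise. A \emph{cell} consists of a $U$-triangle and the $D$-triangles
that follow it on the right, up to the next $U$-triangle. The \emph{children} of
a cell are the cells whose $U$-triangles stand on its $D$-triangles. This
encodes triangulations bijectively by plane trees, with $k_j$ individuals in
generation $j$.

Let $\QQ$ be the law of the Galton--Watson tree in which an individual has $k$
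children with probability $2^{-k-1}$. The law $\PP$ of the \emph{uniform
infinite}, or \emph{critical}, Lorentzian triangulation is that of this tree
conditioned to survive \cite{MYZ,KY}. Thus, for $\cT\in\LT_N$ and for events $A$
depending on the generations up to $N$,
\begin{equation}\label{law}
\PP(T_N=\cT)=k_N(\cT)\,2^{-F(\cT)},\qquad \PP(A)=\EE_\QQ[k_N\mathbf 1_A].
\end{equation}
The generating function of $k_n$ under $\QQ$ is given by
\begin{equation}\label{gf}
\EE_\QQ(1+s)^{k_n}=1+\frac{s}{1-ns},\qquad -1\le s<1/n .
\end{equation}
Hence $\QQ(k_n>0)=1/(n+1)$, $\EE_\QQ k_n=1$, $\EE_\QQ k_n^2=2n+1$, and
$\QQ(k_n=k)\le n^{-2}$ for $k\ge1$. The Cauchy--Schwarz inequality in
\eqref{law} gives
\begin{equation}\label{cs}
\PP(A)^2\le(2N+1)\,\QQ(A).
\end{equation}
Also $\PP(k_n\le k)\le k^2/n^2$ and $\EE_\PP k_n=2n+1$. By the Borel--Cantelli
lemma, $\PP$-a.s.
\begin{equation}\label{size}
n^{1/3}\le k_n\le n^3\qquad\text{for all large }n.
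\end{equation}

We also use a half-plane triangulation $\HH$, encoded by independent
$\QQ$-distributed trees indexed by $\Z$. The cells of each strip of $\HH$ are
numbered by $\Z$ from left to right, the number $1$ going to the first cell that
descends from a root of positive index. With this numbering, the numbers of
children of the cells are i.i.d.

\subsection{The quenched Ising model}

Fix $T$ and $\beta\ge0$. For a finite set of vertices $W$ and a spin
configuration $\eta$, let $\mu_W^\eta$ be the probability measure on
$\pm1$-valued configurations equal to $\eta$ outside $W$ with
\[
\mu_W^\eta(\sigma)\ \propto\
\exp\Bigl(\beta\sum_{uv:\ \{u,v\}\cap W\ne\emptyset}\sigma_u\sigma_v\Bigr),
\]
the sum being over edges. A \emph{Gibbs measure} is a probability measure with
these conditional distributions. Let $V_N$ be the set of vertices strictly below
level $N$. The measures $\mu^\pm_N=\mu^\pm_{V_N}$ with constant boundary
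conditions converge to Gibbs measures $\mu^\pm$, and the Gibbs measure is unique
if and only if $\mu^+=\mu^-$ \cite{Geo}. We write $\beta_c$ for the infimum of
the $\beta$ at which uniqueness fails.

\begin{theorem}\label{main}
There is a non-random $\beta_1<\frac14\ln3$ such that the following holds for
$\PP$-a.e.\ $T$.
\begin{itemize}
\item For every $\beta\le0.138$ the Gibbs measure is unique.
\item For every $\beta\ge\beta_1$ we have $\mu^+\ne\mu^-$, and the Gibbs
measures are exactly the mixtures $\alpha\mu^++(1-\alpha)\mu^-$,
$0\le\alpha\le1$.
\end{itemize}
In particular, $\frac18\ln3<\beta_c<\frac14\ln3$.
\end{theorem}

Theorem~\ref{main} is the union of Theorems~\ref{low}, \ref{high} and~\ref{two}
below.

\begin{rem}
We do not compute $\beta_1$, and we do not prove the classification for
$\beta\in[\beta_c,\beta_1)$, although we expect it to hold there too.
\end{rem}

\subsection{Correlation inequalities and contours}

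For a finite graph $H$ and $x\in(0,1)$, let $G^x_H(u,v)$ be the spin correlation
of the Ising model on $H$ with free boundary conditions and coupling
$\operatorname{artanh}x$. By Griffiths' inequalities it is nonnegative and
increases with $x$ and with $H$. Let $d$ be the graph distance and $B(u,r)$ the
subgraph induced by the ball of radius $r$ about $u$. Put
\[
\varphi_x(u,r)=\sum_{z:\,d(u,z)=r}G^x_{B(u,r)}(u,z).
\]
The Simon--Lieb inequality \cite{Sim,Lieb} states that, if $d(u,v)\ge r$, then
\begin{equation}\label{SL}
G^x_H(u,v)\le\sum_{z:\,d(u,z)=r}G^x_{B(u,r)}(u,z)\,G^x_H(z,v)\le\varphi_x(u,r).
\end{equation}
Fisher's inequality \cite{Fis} is the bound
\begin{equation}\label{fisher}
G^x_H(u,v)\le\sum_{\gamma}x^{|\gamma|},
\end{equation}
where $\gamma$ runs over the self-avoiding paths from $u$ to $v$.

The dual graphs $T^*$, $T_N^*$ and $\HH^*$ have the triangles as vertices, with
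one edge for each shared side. Their degrees are at most three. Given the spins
on $T$, the dual edges that separate opposite spins form disjoint cycles and
doubly infinite paths, called \emph{contours}. Under $\mu_N^+$ their union
$\omega$ is a random even subgraph of $T_N^*$ with weight $x^{|\omega|}$, where
$x=e^{-2\beta}$. Grimmett and Janson \cite{GJ} showed that such an $\omega$ can
be realized as a subgraph of the random-cluster configuration whose connection
probabilities are $G^x_{T_N^*}$. Therefore
\begin{equation}\label{loop}
\mu^+_N(\text{the triangles $u$ and $v$ lie on one contour})
\le G^{x}_{T_N^*}(u,v),\qquad x=e^{-2\beta}.
\end{equation}
The value $\beta=\frac14\ln3$ corresponds to $x_0:=1/\sqrt3$.

We shall work with three events, all determined by the spins on the levels
$n,\dots,2n+1$:
\begin{align*}
I_n&=\{\text{some contour meets both strip $n$ and strip $2n$}\},\\
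E_n^+&=\{\text{no path of minus spins joins level $n$ to level $2n+1$}\},\\
E_n^-&=\{\text{no path of plus spins joins level $n$ to level $2n+1$}\}.
\end{align*}
They satisfy
\begin{equation}\label{top}
(E_n^+\cup E_n^-)^c\subset I_n .
\end{equation}
Indeed, a plus crossing and a minus crossing cut the annulus between the levels
$n$ and $2n+1$ into two pieces. The bottom side of each piece carries an odd
number of sign changes. Contours cannot cross the two paths, so one of those
entering a piece at the bottom must leave it at the top.

\section{Coexistence at low temperature}

The aim of this section is the following result.

\begin{theorem}\label{low}
There are constants $\beta_1<\frac14\ln3$ and $c_1>0$ such that, for
$\PP$-a.e.\ $T$ and all $\beta\ge\beta_1$, we have $\mu^+\ne\mu^-$ and
\[
\mu^+(I_n)\le e^{-c_1n}\qquad\text{for all large }n.
\]
\end{theorem}

We first prove a deterministic bound on correlations at $x=x_0$, for graphs with
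enough quadrilateral faces. It cannot be applied to the whole of $T^*$, which
contains arbitrarily large pieces of the hexagonal lattice. We apply it to a
typical large box, increase $x$ a little, and then pass to larger boxes by
induction.

\subsection{A gap for the Kac--Ward matrix}

Let $H$ be a finite connected simple plane graph with degrees at most three. A
vertex of $H$ is an \emph{anchor} if it has degree at most two, or if it lies on
a bounded face whose boundary is a $4$-cycle.

\begin{lemma}\label{gap}
Suppose that the vertices of $H$ are partitioned into paths, called rows, and
that every vertex is within $\ell\ge1$ steps of an anchor along its row. Then,
for absolute constants $C,c>0$,
\[
G_H^{x_0}(u,v)\le C\ell^2\exp\bigl(-c\,d(u,v)/\ell^4\bigr).
\]
\end{lemma}

\begin{proof}
By F\'ary's theorem we may draw $H$ with straight edges and the same faces.
Given signs $\tau_e=\pm1$ on the directed edges, define the Kac--Ward transition
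matrix by
\[
\Lambda_{e,e'}=x_0\,\tau_{-e}\,\tau_{e'}\exp\bigl(\tfrac i2\angle(e,e')\bigr)
\]
if $e'$ starts where $e$ ends and $e'\ne-e$, and by $\Lambda_{e,e'}=0$
otherwise. Here $-e$ is the reversal of $e$, and $\angle(e,e')\in(-\pi,\pi)$ is
the turning angle. We use the upper bound of \cite[Lemma~4.1]{Lis19}, whose
proof applies to any finite plane graph. It gives, for $u\ne v$, signs $\tau$
such that
\begin{equation}\label{lis}
G_H^{x_0}(u,v)\le9\max_{e,e'}\bigl|(\Id-\Lambda)^{-1}_{e,e'}\bigr|,
\end{equation}
where one of $e,e'$ is incident to $u$ and the other to $v$. We show that the
inverse exists, and estimate it, for arbitrary signs.

\smallskip\noindent\emph{Step 1: the vertex blocks.}
Let $(Jf)(e)=f(-e)$. As observed in \cite{Lis14}, the matrix $A=J\Lambda$ is
Hermitian and block diagonal, with a block $A_z$ acting on the edges leaving
each vertex $z$. Number these edges counterclockwise, and let
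$\theta_1<\theta_2<\dots<\theta_1+2\pi$ be their arguments. Then
\[
A_z=x_0\,\Theta^*S\Theta,\qquad
\Theta=\operatorname{diag}(\tau_ae^{i\theta_a/2}),\qquad
S_{ab}=-i\operatorname{sgn}(b-a).
\]
If $z$ has degree at most two, then $\|S\|\le1$. If it has degree three, then
$S$ has the eigenvalues $\pm\sqrt3$, with eigenvectors
$(e^{\pm i\pi a/3})_{a=1,2,3}$, and the eigenvalue $0$. In particular
$\|\Lambda\|\le1$.

Write a vector as $f=f_++f_-$ with $Jf_\pm=\pm f_\pm$. Since
$\langle f,\Lambda f\rangle=\langle f_+-f_-,A(f_++f_-)\rangle$, we have
\begin{equation}\label{re}
\operatorname{Re}\langle f,(\Id-\Lambda)f\rangle
=\langle f_+,(\Id-A)f_+\rangle+\langle f_-,(\Id+A)f_-\rangle .
\end{equation}

\smallskip\noindent\emph{Step 2: a lower bound for \eqref{re}.}
Fix $\eps=\pm1$ and $g$ with $Jg=\eps g$. Let $g_z$ be the restriction of $g$ to
the edges leaving $z$, and put $\cE_z=\langle g_z,(\Id-\eps A_z)g_z\rangle$. If
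$z$ has degree at most two, then $\cE_z\ge(1-x_0)\|g_z\|^2$, so
\begin{equation}\label{deg2}
|g(e)|\le2\sqrt{\cE_z}\qquad\text{for every $e$ leaving $z$}.
\end{equation}
If $z$ has degree three, then $\Id-\eps A_z$ has the eigenvalues $0,1,2$. Its
kernel is spanned by the vector $(\tau_ae^{-i\theta_a/2+\eps i\pi a/3})_a$, and
$g_z$ is within distance $\sqrt{\cE_z}$ of this kernel. Hence, if $e'$ follows
$e$ counterclockwise at $z$ after an angle $\alpha$,
\begin{equation}\label{deg3}
\bigl|g(e')\mp e^{-i\alpha/2+\eps i\pi/3}g(e)\bigr|\le2\sqrt{\cE_z}
\end{equation}
for one of the two signs. This includes the passage from the third edge to the
first, where $\alpha=\theta_1+2\pi-\theta_3$. Whatever the degree, it follows
that
\begin{equation}\label{mod}
\bigl|\,|g(e')|-|g(e)|\,\bigr|\le2\sqrt{\cE_z}
\qquad\text{for all $e,e'$ leaving $z$}.
\end{equation}

Let $\Phi$ be a bounded quadrilateral face and $e$ one of its sides. We claim
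that
\begin{equation}\label{quad}
|g(e)|\le2\sum_{z\in\Phi}\sqrt{\cE_z}.
\end{equation}
If $\Phi$ has a vertex of degree two, this follows from \eqref{deg2} and
\eqref{mod}. Otherwise apply \eqref{deg3} at the four corners in turn. Reversing
an edge changes $g$ at most by a sign, and the four angles add up to $2\pi$. So
$|(1\mp e^{4\eps i\pi/3})g(e)|$ is at most the right side of \eqref{quad}, for
one of the two signs. For both signs $|1\mp e^{4\eps i\pi/3}|\ge1$, which proves
the claim.

Now let $e$ leave an arbitrary vertex $y$. Apply \eqref{mod} along the row from
$y$ to a nearest anchor, and then \eqref{deg2} or \eqref{quad}. This bounds
$|g(e)|$ by a sum of at most $\ell+5$ terms $2\sqrt{\cE_z}$. Each $z$ lies on
one row and on at most three faces, so it occurs $O(\ell)$ times in all these
sums together. By the Cauchy--Schwarz inequality,
$\|g\|^2\le C_0\ell^2\sum_z\cE_z$ with an absolute constant $C_0\ge1$. Thus
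\eqref{re} gives
\[
\operatorname{Re}\langle f,(\Id-\Lambda)f\rangle\ge\delta\|f\|^2,
\qquad \delta=(C_0\ell^2)^{-1}.
\]

\smallskip\noindent\emph{Step 3: decay of the inverse.}
Put $\Pi=\Id-\frac\delta4(\Id-\Lambda)$. Since $\|\Id-\Lambda\|\le2$, we get
$\|\Pi\|^2\le1-\delta^2/2+\delta^2/4$, and so $\|\Pi\|\le1-\delta^2/8$. Hence
$(\Id-\Lambda)^{-1}=\frac\delta4\sum_{n\ge0}\Pi^n$. For $e,e'$ as in
\eqref{lis}, the entry $(\Pi^n)_{e,e'}$ vanishes when $n<d(u,v)-2$. Therefore
\[
\bigl|(\Id-\Lambda)^{-1}_{e,e'}\bigr|
\le\frac2\delta\exp\bigl(-\delta^2(d(u,v)-2)/8\bigr),
\]
and \eqref{lis} completes the proof.
\end{proof}

\subsection{Boxes}

\begin{definition}
Let $r\ge2$. An $r$-box based in strip $j$ consists of $3r^3$ consecutive cells
of that strip and their descendants up to strip $j+4r-1$. Its trees are divided
into a left, a middle and a right group of $r^3$ trees each. Its core is the set
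of triangles of the middle group in the strips $j+r+1,\dots,j+2r$. The box is
regular if it has at most $r^5$ triangles and each outer group has at least $2r$
trees that reach strip $j+4r-1$.
\end{definition}

We regard a box as a simple plane graph. Its triangles in each strip form a
path, called a row, and triangles sharing a horizontal side are joined. In a
regular box, a path of length $r$ from the core cannot reach the bottom or the
top row. It cannot reach the end of a row either, since it would have to visit
$2r$ different trees. So, for $u$ in the core, $B(u,r)$ is the same in the box
as in the ambient graph $\HH^*$ or $T^*$. In the case of $T^*$, this ball
contains no cycle winding around the cylinder.

Consider the $r$-box of $\HH$ built on the roots $1,\dots,3r^3$. For large $r$,
\begin{equation}\label{irr}
\Pr(\text{the box is not regular})\le e^{-r}.
\end{equation}
Indeed, the number of trees in a group that reach the top row is binomial with
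mean $r^2/4$, so it is below $2r$ with probability at most $e^{-cr^2}$. The
number of triangles is at most $8r\max_{j\le4r}Z_j$, where $Z_j$ is the size of
generation $j$. By \eqref{gf} with $s=1/(8r)$,
\[
\Pr(Z_j>r^4/8)\le(1+2s)^{3r^3}(1+s)^{-r^4/8}\le e^{r^2-r^3/128}.
\]

Given $x$ and $m$, call a triangle $u$ \emph{$(r,m)$-bad} if
$\varphi_x(u,r)>e^{-mr}$. Call an $r$-box \emph{$m$-bad} if it is not regular or
its core contains an $(r,m)$-bad triangle. This property depends on the box
alone. Let $p_x(r,m)$ be its probability for the box above.

\begin{lemma}\label{init}
For every large enough $r$ there is $x\in(x_0,1)$ with
$p_x(r,r^{-1/2})\le r^{-1000}$.
\end{lemma}

\begin{proof}
Call a cell of $\HH$ \emph{special} if it has at least two children and the
first of them is childless. The cells of one strip are special independently,
with probability $1/8$. Every special cell of the box contains an anchor. To see
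this, note that its first two $D$-triangles and the two $U$-triangles above them
surround a vertex of degree four. They therefore form a quadrilateral face of
the box, unless the cell is in the top row, where $D$-triangles have degree at
most two. The ends of the rows are anchors as well.

Let $L=\lceil\ln^2r\rceil$, and consider the cells numbered $1,\dots,r^5$ in the
strips $0,\dots,4r-1$. Outside an event of probability at most
\[
e^{-r}+4r^6\bigl(2^{-L}+(7/8)^L\bigr)\le r^{-1000},
\]
the box is regular, each of these cells has at most $L$ triangles, and any $L$
consecutive ones include a special cell. Then Lemma~\ref{gap} applies to the box
with $\ell=2L^2$. For large $r$, every $u$ in the core satisfies
\[
\varphi_{x_0}(u,r)\le r^5\,C\ell^2e^{-cr/\ell^4}<e^{-\sqrt r}.
\]
There are only finitely many regular $r$-boxes, and $\varphi_x(u,r)$ is
continuous in $x$. So all these strict inequalities persist for some $x>x_0$.
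\end{proof}

\subsection{Induction on scales}

The next step follows the multiscale scheme of Fr\"ohlich--Spencer \cite{FS} and
von Dreifus--Klein \cite{DK}, with \eqref{SL} in place of the resolvent
identity.

\begin{lemma}\label{ind}
For all large enough $r$, all $x\in(0,1)$ and all $m\in(0,1]$, the following
holds with $R=r^{10}$. If $p_x(r,m)\le r^{-1000}$, then
$p_x(R,m-r^{-3/4})\le R^{-1000}$.
\end{lemma}

\begin{proof}
Let $Q$ be the $R$-box of $\HH$ built on the roots $1,\dots,3R^3$. For integers
$0\le j\le3R/r$ and $0\le a\le R^5/r^3$, let $Q_{j,a}$ be the $r$-box built on
the cells of strip $jr$ with numbers in $((a-1)r^3,(a+2)r^3]$. There are at most
$R^6$ of these boxes, and each is $m$-bad with probability $p_x(r,m)$. If $Q$ is
regular, their cores cover the part of $Q$ in the strips $r+1,\dots,3R$.

Divide the $Q_{j,a}$ into twelve classes according to $j\bmod4$ and $a\bmod3$.
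The boxes of one class are mutually independent, because they use either
disjoint sets of strips or disjoint trees rooted in the same strip. By
\eqref{irr}, outside an event of probability at most
\[
e^{-R}+R^6e^{-r}+12\,(R^6r^{-1000})^{11}\le R^{-1000},
\]
$Q$ and all the $Q_{j,a}$ are regular, and each class has at most ten $m$-bad
boxes. In that case at most $120r^5$ triangles of $Q$ in the strips
$r+1,\dots,3R$ are $(r,m)$-bad.

Let $u$ be in the core of $Q$. Put $G=G^x_{B(u,R)}$, and let $S_i$ be the sphere
of radius $ir$ about $u$. For $0\le i<R/r$, the first inequality in \eqref{SL}
gives
\[
\sum_{v\in S_{i+1}}G(u,v)\le\sum_{z\in S_i}G(u,z)\sum_{v\in S_{i+1}}G(z,v).
\]
The inner sum is always at most $R^5$. Each $z\in S_i$ lies in the strips
$r+1,\dots,3R$ and has $B(z,r)\subset B(u,R)$. If $S_i$ contains no $(r,m)$-bad
triangle, \eqref{SL} therefore bounds the inner sum by $R^5e^{-mr}$. Multiplying
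over $i$, we obtain
\[
\varphi_x(u,R)\le R^{5R/r}e^{-m(R-120r^6)}
\le\exp\Bigl(-R\Bigl(m-\frac{120}{r^4}-\frac{50\ln r}{r}\Bigr)\Bigr).
\]
For large $r$ this is at most $\exp(-R(m-r^{-3/4}))$.
\end{proof}

Choose $r_0$ large, let $x_1>x_0$ be given by Lemma~\ref{init} for $r=r_0$, and
put $r_{i+1}=r_i^{10}$. We may assume that
$\sum_ir_i^{-3/4}\le m:=\frac12r_0^{-1/2}$. Since $p_x(r,\cdot)$ is increasing,
Lemma~\ref{ind} gives
\begin{equation}\label{all}
p_{x_1}(r_i,m)\le r_i^{-1000}\qquad\text{for all }i\ge0.
\end{equation}
We set $\beta_1=-\frac12\ln x_1$, so that $\beta_1<\frac14\ln3$. It remains to
return from the half-plane to the cylinder.

\begin{lemma}\label{cyl}
For $\PP$-a.e.\ $T$ and every large $n$ there is $r\in[n^{1/100},n^{1/10}]$ with
the following property. For every triangle $u$ in the strips from $n/2$ to $3n$,
we have $\varphi_{x_1}(u,r)\le e^{-mr}$, the ball $B(u,r)$ has at most $r^5$
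vertices, and no cycle in this ball winds around the cylinder.
\end{lemma}

\begin{proof}
Let $r=r_i$ and $N=5r^{100}$, and let $A_i$ be the event that some $r$-box
contained in the first $N$ strips is $m$-bad. Work under $\QQ$ and condition on
the generations up to $j$. At most $k_j$ boxes are based in strip $j$, and each
has the same law as in $\HH$. Since $\EE_\QQ k_j=1$, \eqref{all} gives
$\QQ(A_i)\le Nr^{-1000}$. By \eqref{cs}, $\PP(A_i)\le8r_i^{-400}$, so a.s.\ only
finitely many $A_i$ occur.

Given $n$, choose $r=r_i$ with $r^{10}\le n<r^{100}$. If $n$ is large, then
$k_j\ge3r^3$ for all $j\ge n/3$ by \eqref{size}. So each triangle in the
statement belongs to the core of an $r$-box contained in the first $N$ strips,
and this box is not $m$-bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
Let $\beta\ge\beta_1$, so that $e^{-2\beta}\le x_1$. Take $n$ large, $N>4n$, and
$r$ from Lemma~\ref{cyl}. For $u$ in strip $n$ and $v$ in strip $2n$, iterating
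\eqref{SL} $\lfloor n/(2r)\rfloor$ times gives
$G^{x_1}_{T_N^*}(u,v)\le e^{-m(n/2-r)}$. By \eqref{size} there are $O(n^6)$ such
pairs. Applying \eqref{loop} and letting $N\to\infty$, we obtain
$\mu^+(I_n)\le e^{-mn/4}$ for large $n$.

Next, a contour that winds around the cylinder and visits a triangle $u$ of
strip $n$ must also visit a triangle at distance $r$ from $u$. By \eqref{loop},
monotonicity in the graph, \eqref{SL} and Lemma~\ref{cyl}, we have for all $N$
\[
\mu_N^+(\text{a winding contour meets strip }n)
\le(k_n+k_{n+1})\,r^5e^{-mr}\le n^4e^{-mn^{1/100}}.
\]
Let $N>2n+1$. On $E_n^-$, the plus cluster of level $N$ does not reach level
$n$. Its boundary then contains a winding contour in the strips from $n$ on.
Hence
\[
\mu^+(E_n^-)\le\sum_{j\ge n}j^4e^{-mj^{1/100}}\longrightarrow0 .
\]
By \eqref{top} it follows that $\mu^+(E_n^+)\to1$. On the other hand
$\mu^-(E_n^+)=\mu^+(E_n^-)\to0$, and so $\mu^+\ne\mu^-$.
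\end{proof}

\section{Uniqueness at high temperature}

We now turn to the lower bound on $\beta_c$.

\begin{theorem}\label{high}
For $\PP$-a.e.\ $T$ the Gibbs measure is unique whenever $\tanh\beta\le0.138$.
\end{theorem}

Let $\Gamma_N$ be the set of self-avoiding paths in $T$ that start at $o$ and
end at their first visit to level $N$. In view of \eqref{fisher}, we need to
count these paths. We attach to each path a code that describes its shape. We
then bound the total weight of the triangulations with a path of a given code,
and finally sum over the codes with a $3\times3$ matrix.

\subsection{The code of a path}

Let $\gamma\in\Gamma_N$ have the vertical edges $e_1,\dots,e_q$, in this order.
The path starts with $e_1$ and ends with $e_q$, both traversed upwards. Between
$e_i$ and $e_{i+1}$ it makes a possibly empty sequence of horizontal steps,
which we call a \emph{junction}. The junction is \emph{straight} if $e_i$ and
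$e_{i+1}$ are traversed in the same vertical direction, and it is a \emph{turn}
otherwise.

The edges $e_i$ cut the strips of $T_N$ into $q$ \emph{gaps}. A gap $g$ is a
word in the letters $U$ and $D$, with $a_g$ letters $U$ and $b_g$ letters $D$,
say. Each $e_i$ has two sides, one on the left and one on the right \emph{bank}
of $\gamma$. Each gap lies between two sides, so the gaps define a perfect
matching of the $2q$ sides.

Cutting $T_N$ along $\gamma$ gives a disc. Its boundary runs from level $N$ down
the left bank, along level $0$, up the right bank, and along level $N$. The
mid-height lines of the gaps are disjoint chords of this disc. The matching is
therefore non-crossing.

Give a side of $e_i$ the label $1$ if it is matched with a side of some
$e_{i'}$, $i'>i$, on the same bank. Give it the label $0$ otherwise. In the
boundary order above, the first member of a matched pair is a left side labelled
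$0$ or a right side labelled $1$, and conversely. A non-crossing matching is
determined by the set of first members. So \emph{the labels determine the
matching}. For the same reason, the sides of $e_i$ and $e_{i+1}$ on one bank
carry the labels $(1,0)$ if and only if they are matched with each other.

\begin{lemma}\label{rules}
The pattern $(1,0)$ occurs on neither bank at a straight junction. At a turn it
occurs on exactly one bank. If the turn has $j$ horizontal steps, the
corresponding gap has $j$ horizontal edges on the level of the turn and at least
one on its other level.
\end{lemma}

\begin{proof}
At a straight junction $e_i$ and $e_{i+1}$ lie in different strips, so their
sides are not matched. At a turn they lie in the same strip. Consider the part
of this strip between them that runs along the junction. For $j=0$ this means
the part of the fan of triangles at their common vertex. Every vertical edge
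inside this part ends at a vertex of the junction, so it is not in $\gamma$.
This part is therefore a gap. It has an edge on its other level, since otherwise
$e_i$ and $e_{i+1}$ would share their endpoint there and $\gamma$ would not be
self-avoiding. Finally, if the sides were matched on both banks, the strip would
contain exactly two edges of $\gamma$. But $\gamma$ crosses every strip an odd
number of times.
\end{proof}

The \emph{code} of $\gamma$ consists of the labels, the signed length $j\in\Z$
of each straight junction, and the length $j\ge0$ of each turn. By
Lemma~\ref{rules} the labels tell which junctions are turns and to which side
they turn. So the code determines the direction of every step.

\subsection{The weight of a code}

\begin{lemma}\label{weight}
Fix a code with $q$ vertical edges, whose turns have the lengths $j_1,j_2,\dots$
Then
\[
\sum_{(\cT,\gamma)}2^{-F(\cT)}\le2^q\prod_i\bigl(1-2^{-j_i-1}\bigr),
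\]
where the sum is over all $\cT\in\LT_N$ and all $\gamma\in\Gamma_N(\cT)$ with
this code.
\end{lemma}

\begin{proof}
The pair $(\cT,\gamma)$ is determined by the code and the words in the gaps.
Indeed, the matching and the words give each strip as a cyclic word with the
edges $e_i$ marked. On each of the levels $1,\dots,N-1$ the path has a straight
junction, and its signed length fixes the gluing of the two adjacent strips.

The words with $a$ letters $U$ and $b$ letters $D$ have total weight $2K(a,b)$,
where
\[
K(a,b)=\binom{a+b}{a}2^{-a-b-1},\qquad
\sum_{b\ge0}K(a,b)=\sum_{a\ge0}K(a,b)=1 .
\]
So the sum in the lemma is at most $2^q\sum\prod_gK(a_g,b_g)$, taken over the
families $(a_g,b_g)_g$ that can occur.

The $q$ chords divide the disc into $q+1$ regions. These are the vertices of a
tree whose edges are the gaps, and the tree depends only on the code. We root it
at the region containing level $N$. In any other region $\rho$, a horizontal
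edge in the interior of the disc has a $U$-triangle above it and a $D$-triangle
below it. A horizontal edge on the boundary has only one of the two. Hence
\begin{equation}\label{bal}
\sum_{g\text{ just above }\rho}a_g-\sum_{g\text{ just below }\rho}b_g=c_\rho .
\end{equation}
Here $c_\rho$ is the number of horizontal boundary edges in $\rho$ with the disc
above them, minus the number with the disc below them. It is determined by the
code.

Of the two numbers $a_g,b_g$, call \emph{inner} the one that belongs to the
region farther from the root, and \emph{outer} the other. Each region other than
the root has exactly one gap leading towards the root. Equation \eqref{bal}
expresses the inner number of this gap through the outer numbers of the other
gaps at the region. Thus every inner number is a function of outer numbers of
gaps farther from the root.

Now sum over the outer numbers, starting at the root and moving towards the
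leaves. Since $K$ is stochastic in each variable, each summation contributes at
most $1$. The gap of a turn of length $j$ is attached to a leaf. By
Lemma~\ref{rules} its inner number is $j$ and its outer number is not zero. Its
summation therefore contributes at most $1-K(j,0)=1-2^{-j-1}$.
\end{proof}

\subsection{Summation over codes}

\begin{proof}[Proof of Theorem~\ref{high}]
Let $t=0.138$ and $\Sigma_N=\sum_{\gamma\in\Gamma_N}t^{|\gamma|}$. By
\eqref{law} and Lemma~\ref{weight}, $\EE_\PP[\Sigma_N/k_N]$ is at most a sum
over codes with $q\ge N$, in which each vertical edge has the weight $2t$. After
summation over its length, a straight junction has the weight $s$ and a turn has
the weight $w$, where
\[
s=\sum_{j\in\Z}t^{|j|}=\frac{1+t}{1-t}<1.321,\qquad
w=\sum_{j\ge0}(1-2^{-j-1})t^j=\frac1{(1-t)(2-t)}<0.624 .
\]
It remains to sum over the labels. Let the state of $e_i$ be the number of its
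sides labelled $1$. By Lemma~\ref{rules}, the weights of the transitions between
the states $2,1,0$, in this order, form the matrix
\[
M=s\begin{pmatrix}1&0&0\\1&1&0\\1&2&1\end{pmatrix}
+w\begin{pmatrix}0&2&0\\0&1&1\\0&0&0\end{pmatrix}.
\]
For $y=(0.55,\,1,\,1.48)^{\mathsf T}$ we have
$My\le(1.975,\,3.596,\,5.324)^{\mathsf T}\le3.6\,y$. Since $2t\cdot3.6<0.994$,
\[
\EE_\PP[\Sigma_N/k_N]
\le\sum_{q\ge N}(2t)^q\,(1,2,1)\,M^{q-1}(1,1,1)^{\mathsf T}
\le3\sum_{q\ge N}0.994^{\,q}.
\]
Thus $\sum_NN^3\Sigma_N/k_N$ is a.s.\ finite, and \eqref{size} gives
$\Sigma_N\to0$ a.s.

Apply \eqref{fisher} to $T_N$ with level $N$ contracted to one vertex. For
$\tanh\beta\le t$ this gives $\mu_N^+(\sigma_o)\le\Sigma_N$, so
$\mu^+(\sigma_o)=0$. We may assume $\beta>0$. By Griffiths' inequalities,
$\mu^+(\sigma_o)\ge\mu^+(\sigma_o\sigma_v)\mu^+(\sigma_v)$ and
$\mu^+(\sigma_o\sigma_v)>0$. Hence $\mu^+(\sigma_v)=0$ for every $v$. The
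stochastically ordered measures $\mu^-$ and $\mu^+$ then have the same one-site
marginals, so they coincide.
\end{proof}

\section{There are exactly two pure phases}

Let $\beta_1$ be the constant of Theorem~\ref{low}. The last part of
Theorem~\ref{main} is the following.

\begin{theorem}\label{two}
For $\PP$-a.e.\ $T$ and all $\beta\ge\beta_1$, every Gibbs measure is a mixture
of $\mu^+$ and $\mu^-$.
\end{theorem}

By Theorem~\ref{low}, a contour crossing $n$ strips has a cost of order $n$. A
boundary condition imposed on a whole level might pay for it, because the level
also has length of order $n$. We therefore look for a much shorter boundary. The
subadditive argument below is that of Curien, Hutchcroft and Nachmias
\cite{CHN}, who used it for distances in the causal map. We need it for closed
paths in the dual graph.

\begin{lemma}\label{cut}
Let $\eps>0$. For $\PP$-a.e.\ $T$ there are infinitely many $n$ such that some
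finite set $W\supset V_{2n+2}$ is joined to its complement by at most $\eps n$
edges.
\end{lemma}

\begin{proof}
For $a<b$, consider the forest formed by the trees $a+1,\dots,b$ of $\HH$. Let
$X_{a,b}$ be the least number of triangles in a dual path that stays in this
forest and joins the two ends of its bottom row. Then
$X_{a,c}\le X_{a,b}+X_{b,c}$ and $\EE X_{0,1}\le2$. The trees are i.i.d., so by
Kingman's theorem $X_{0,k}/k$ converges a.s.\ and in $L^1$ to a constant
$\kappa$.

We show that $\kappa=0$. In each row of the forest of the trees $1,\dots,k$,
mark the cells from the left end up to and including the first one that has a
child. Do the same from the right end. In the last nonempty row, mark all the
cells. The first cell of a row is a child of the last cell marked from the left
in the row below, and similarly on the right. So the marked triangles form a
connected set, and their number is at least $X_{0,k}$.

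Given the lower rows, the size of each of the two marked segments in a row is
stochastically dominated by the total size of a sequence of i.i.d.\ cells,
stopped at the first cell with a child. This variable has mean $4$. Fix
$\delta>0$ and let $h=\lceil\delta k\rceil$. By the law of large numbers, the
first $h$ rows contain at most $9h$ marked triangles with probability tending to
one as $k\to\infty$. With probability $(h/(h+1))^k\ge e^{-1/\delta}$ the forest
has no further rows. Hence $\liminf_k\Pr(X_{0,k}\le9h)>0$, and
$\kappa\le9\delta$. Since $\delta$ is arbitrary, $\kappa=0$.

Fix $\delta>0$ again, and choose $k$ with $\EE X_{0,k}<\delta k$. By dominated
convergence, this inequality remains true when the paths are confined to the
first $h$ rows, for some finite $h$.

We now work on the cylinder, first under $\QQ$. Put $j=2n+2$. Split the cells of
strip $j$ into groups of $k$ consecutive cells and a remainder of fewer than $k$
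cells. Cross each group by a shortest path confined to the first $h$ rows of its
forest, and cross the remainder along the strip. This gives a closed dual path
in the strips $j,\dots,j+h-1$ that winds once around the cylinder. Let $L_n$ be
its length, with $L_n=0$ if $k_j=0$. Then
\[
\EE_\QQ L_n\le\delta\,\EE_\QQ k_j+2k\,\QQ(k_j>0)=\delta+\frac{2k}{j+1}.
\]
By Markov's inequality and \eqref{cs} with $N=j+h$,
\[
\limsup_{n\to\infty}\PP(L_n>\eps n)^2\le4\delta/\eps .
\]
Remove the edges crossed by this path, and let $W$ be the component of $o$. It
is finite, contains $V_{2n+2}$, and has at most $L_n$ boundary edges. As
$\delta$ is arbitrary, the probability that a set as in the lemma exists tends
to one with $n$. So a.s.\ such a set exists for infinitely many $n$.
\end{proof}

Once long contours are excluded, we can conclude by a classical argument going
back to Russo \cite{Rus}; see also \cite{GH}.

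\begin{proof}[Proof of Theorem~\ref{two}]
Fix $T$ for which Theorem~\ref{low} holds and Lemma~\ref{cut} holds for all
rational $\eps$. Let $\beta\ge\beta_1$. Every Gibbs measure is a mixture of
extremal ones, and these have a trivial tail $\sigma$-field
\cite[Chapter~7]{Geo}. So it suffices to show that an extremal Gibbs measure
$\mu$ equals $\mu^+$ or $\mu^-$.

Choose a rational $\eps>0$ with $4\beta\eps<c_1$, and let $n$ and $W$ be as in
Lemma~\ref{cut}. Changing the boundary condition outside $W$ changes each
Boltzmann weight, and the partition function, by a factor of at most
$e^{2\beta\eps n}$. The event $I_n$ depends only on the spins in $W$. Hence
$\mu_W^\eta(I_n)\le e^{4\beta\eps n}\mu_W^{\eta'}(I_n)$ for all $\eta,\eta'$.
Integrating $\eta$ against $\mu$ and $\eta'$ against $\mu^+$ gives, for large
$n$,
\[
\mu(I_n)\le e^{4\beta\eps n}\mu^+(I_n)\le e^{-(c_1-4\beta\eps)n}.
\]
By \eqref{top}, one of the events $E_n^+$, $E_n^-$ has $\mu$-probability at
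least $1/3$ for infinitely many $n$. By symmetry we may assume that it is
$E_n^+$.

Call a set $\Delta$ with $V_n\subset\Delta\subset V_{2n+1}$ \emph{sealed} if all
the vertices outside $\Delta$ that are adjacent to it have spin plus. On $E_n^+$
a sealed set exists: take $V_n$ together with the vertices joined to level $n$
by a path of minus spins. Conversely, the existence of a sealed set implies
$E_n^+$. A union of sealed sets is sealed, so on $E_n^+$ there is a largest one.
The event that it equals a given $\Delta$ depends only on the spins outside
$\Delta$.

Let $f$ be an increasing function of finitely many spins. For large $n$, the
previous paragraph shows that $\mu(f\mid E_n^+)$ is an average of the numbers
$\mu^+_\Delta(f)$. By the FKG inequality each of them is at least $\mu^+(f)$. On
the other hand, $E_n^+$ depends only on the spins outside $V_n$. Tail triviality
and backward martingale convergence give $\mu(f\mid E_n^+)\to\mu(f)$ along the
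sequence on which $\mu(E_n^+)\ge1/3$. Thus $\mu(f)\ge\mu^+(f)$. The reverse
inequality holds for every Gibbs measure, so $\mu=\mu^+$.
\end{proof}

\end{document}
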